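\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,proof,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lin}{\multimap}
\newcommand{\oc}{\mathord{!}}
\newcommand{\ETAS}{\ensuremath{\mathsf{ETAS}}}
\newcommand{\PETAS}{\ensuremath{\mathsf{ETAS}_\forall}}
\newcommand{\EAL}{\ensuremath{\mathsf{EAL}}}
\newcommand{\LAL}{\ensuremath{\mathsf{LAL}}}
\newcommand{\DLAL}{\ensuremath{\mathsf{DLAL}}}
\newcommand{\SAL}{\ensuremath{\mathsf{SAL}}}
\newcommand{\STA}{\ensuremath{\mathsf{STA}}}
\newcommand{\F}{\ensuremath{\mathsf{F}}}
\newcommand{\vF}{\vdash_{\mathsf F}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
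\newcommand{\one}{\mathbf{1}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\letin}[3]{\mathit{let}\;#1=#2\;\mathit{in}\;#3}

\title{Polymorphic Type Inference for Light Logics is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Type systems derived from light logics certify complexity bounds on pure lambda terms. Their propositional fragments admit type inference algorithms, but their expressive power comes from second-order quantification. We prove that, with quantifiers, typability is undecidable in Elementary, Light, Dual Light and Soft Affine Logic. It is also undecidable in the call-by-value system of Coppola, Dal Lago and Ronchi Della Rocca, as these authors conjectured. All these results follow from one theorem: no decidable set separates the terms typable in all these systems from the terms having no type in system \F. Two nested boxes suffice. For the call-by-value system this is optimal, since typability without nested boxes is decidable.
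\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sect:intro}
%%%%%%%%%%%%%%%%%%%%%%

Light logics~\cite{Girard98,AspertiRoversi02,Lafont04} capture polynomial and elementary time by restricting the duplication of data. Read as type systems for the pure lambda calculus, they suggest a way of certifying programs: the programmer writes an ordinary term, the compiler looks for a type, and the type derivation provides a bound on the running time. For this to work, the system should represent all the functions in its complexity class, and typability should be decidable.

The first property is usually obtained through second-order quantifiers. The second has been established for quantifier-free systems, and for terms whose system \F\ derivation is fixed in advance. The system \ETAS\ of Coppola, Dal Lago and Ronchi Della Rocca~\cite{CDR08} is a good example. It assigns formulae of Elementary Affine Logic (\EAL) to the call-by-value lambda calculus and has decidable type inference, but it is not complete for elementary time. Its authors propose an extension with restricted quantifiers, which we call \PETAS, and conjecture that type inference becomes undecidable~\cite[Section~7.2]{CDR08}. The same question arises for second-order \EAL, for Light Affine Logic (\LAL) and for Dual Light Affine Logic (\DLAL).

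Typability in system \F\ is undecidable~\cite{Wells99}, but this does not pass to subsystems. For instance, the modality-free fragment of \EAL\ has full impredicative polymorphism, and yet the terms it types are just those in which no variable occurs twice. To constrain a polymorphic type one has to use a variable several times, and this is precisely what light logics restrict. In \PETAS\ all the uses of a variable lie at the same level, and in \DLAL\ a duplicable argument has at most one occurrence of a free variable.

We show that these restrictions do not help. With every instance $E$ of semi-unification we associate a closed term $M_E$ such that:
\begin{enumerate}[$\bullet$]
\item If $E$ is solvable, then $M_E$ is typable in \PETAS, \DLAL, \LAL\ and \EAL, with only two nested boxes. It is also typable in Soft Affine Logic (\SAL).
\item If $E$ is not solvable, then $M_E$ is not even typable in system \F.
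\end{enumerate}
This proves the conjecture. It also shows that \emph{every} type system lying between the common part of these systems and system \F\ is undecidable, however its modal rules are designed. For \PETAS\ we determine the exact threshold: typability is decidable at level one, and undecidable from level two on.

The term $M_E$ passes a function $Q$ to a context which calls it on many test arguments. The type of each parameter of $Q$ must be general enough for the body of $Q$, and specific enough for the tests. We play these two requirements against each other. First we force one parameter to have an atomic type. From it we obtain parameters with any prescribed simple types over that atom, and from these we obtain parameters whose types are closed type schemes. The last ones express semi-unification without any further duplication.

Section~\ref{sect:existing} discusses related results, and Section~\ref{sect:prelim} recalls the systems involved. The terms $M_E$ are defined and typed in Section~\ref{sect:encoding}, and their system \F\ typings are analyzed in Section~\ref{sect:forcing}. Section~\ref{sect:levelone} gives the decision procedure for level one. Section~\ref{sect:other} treats the other logics and states the general theorem, and Section~\ref{sect:conclusions} lists some remaining questions.

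%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with Existing Work}\label{sect:existing}
%%%%%%%%%%%%%%%%%%%%%%

Type inference is decidable for propositional \EAL~\cite{CoppolaMartini01,BaillotTerui05,CDR08} and for propositional \LAL~\cite{Baillot04}. In the presence of quantifiers, Atassi, Baillot and Terui~\cite{ABT07} decide in polynomial time whether a \emph{given} system \F\ derivation can be decorated into a \DLAL\ derivation. They leave untyped terms aside in view of the undecidability of system \F. Our result shows that no algorithm can cover those terms.

The closest negative result we know is due to Chrz\k{a}szcz and Schubert~\cite{CS16}, who prove that type checking and type inference are undecidable in the soft type assignment system \STA. Soft logic has dereliction and is not stratified, and their theorem does not cover the systems based on \EAL\ and \LAL. To our knowledge, the problem was open for all of the latter.

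Our proof borrows three ideas from the study of system \F. The analysis of self-application through the leftmost branch of a type goes back to Giannini and Ronchi Della Rocca~\cite{GR88}. The plan of forcing the types of bound variables by the shape of a term is due to Wells~\cite{Wells99}, and was simplified by Dudenhefner~\cite{Dud21}, who observed that closed types without nested quantifiers suffice. Our last step, Proposition~\ref{prop:sound}, is an affine version of Wells' reduction from semi-unification to type checking. What is new is a way of forcing types which respects stratification and the \DLAL\ restriction on arguments, within two levels. We do not use Wells' theorem, which is a special case of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%

We first recall \PETAS, and then collect the facts we need about system \F\ and semi-unification.

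\begin{defi}[Terms, Types, Levels]\hfill
\begin{enumerate}[i)]
\item Terms are pure lambda terms, whose bound variables are distinct from each other and from the free ones. A term is \emph{affine} if no variable, free or bound, occurs more than once in it. We write $I$ for $\lambda u.u$.
\item The types of \PETAS\ are given by $A::=\alpha\mid A\lin A\mid\oc A\mid\forall\alpha.A$, where the body of a quantifier must be an arrow or a quantified type. Types $\oc A$ are \emph{modal}, and the others are \emph{linear}.
\item Judgements have the form $\Gamma\mid\Delta\mid\Theta\vdash M:A$. The \emph{linear} context $\Gamma$ and the \emph{parking} context $\Theta$ assign linear types, and the \emph{modal} context $\Delta$ assigns modal types. The rules are in Table~\ref{tab:etas}.
\item A \emph{typing} is a derivation whose conclusion has an empty parking context. The \emph{level} of a derivation is the maximum number of instances of rule $!$ on one of its branches.
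\end{enumerate}
\end{defi}

\begin{table}[t]
\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\[
\infer[A^L]{\Gamma,x:A\mid\Delta\mid\Theta\vdash x:A}{}
\qquad
\infer[A^P]{\Gamma\mid\Delta\mid x:A,\Theta\vdash x:A}{}
\]
\[
\infer[I^L_\lin]{\Gamma\mid\Delta\mid\Theta\vdash\lambda x.M:A\lin B}{\Gamma,x:A\mid\Delta\mid\Theta\vdash M:B}
\qquad
\infer[I^I_\lin]{\Gamma\mid\Delta\mid\Theta\vdash\lambda x.M:A\lin B}{\Gamma\mid\Delta,x:A\mid\Theta\vdash M:B}
\]
\[
\infer[E_\lin]{\Gamma_1,\Gamma_2\mid\Delta\mid\Theta\vdash MN:B}{\Gamma_1\mid\Delta\mid\Theta\vdash M:A\lin B & \Gamma_2\mid\Delta\mid\Theta\vdash N:A}
\]
\[
\infer[!]{\Gamma_2\mid\oc\Gamma_1,\oc\Delta_1,\oc\Theta_1,\Delta_2\mid\Theta_2\vdash M:\oc A}{\Gamma_1\mid\Delta_1\mid\Theta_1\vdash M:A}
\]
\[
\infer[I_\forall]{\Gamma\mid\Delta\mid\Theta\vdash M:\forall\alpha.A}{\Gamma\mid\Delta\mid\Theta\vdash M:A & \alpha\notin\mathit{FV}(\Gamma,\Delta,\Theta)}
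\qquad
\infer[E_\forall]{\Gamma\mid\Delta\mid\Theta\vdash M:A\{B/\alpha\}}{\Gamma\mid\Delta\mid\Theta\vdash M:\forall\alpha.A}
\]
\end{minipage}}
\end{center}
\caption{The system \PETAS\ of~\cite{CDR08}. Commas denote disjoint unions.}\label{tab:etas}
\end{table}

We write $\Gamma\vF M:A$ for derivability in Curry-style system \F. Deleting the modalities, reading $\lin$ as $\to$ and merging the contexts turns a \PETAS\ derivation into a system \F\ derivation. \emph{Simple} types are those built from variables by $\to$ alone. We also use them in light systems, with $\lin$ in place of $\to$.

In system \F\ we identify types up to renaming of bound variables, permutation of adjacent quantifiers and deletion of vacuous ones. Ordinary derivations remain derivations, so this is harmless when proving that a term has no type. Every type is then a variable, the type $\bot=\forall\alpha.\alpha$, or a type $\forall\vec\alpha.(A\to B)$ with $\vec\alpha$ possibly empty. Type substitutions $S,T$ move finitely many variables. Bound type variables are always chosen fresh for the contexts and substitutions at hand.

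\begin{defi}[Instances, Leftmost Branch]\hfill
\begin{enumerate}[i)]
\item A type is \emph{plain} if it is a variable or an arrow.
\item Let $A=\forall\vec\alpha.A_0$ with $A_0$ plain. We write $A\le B$ if $B=\forall\vec\beta.T(A_0)$, where $T$ moves only $\vec\alpha$ and the variables $\vec\beta$ are not free in $A$.
\item The length of the leftmost branch is given by $\ell(\alpha)=0$, $\ell(A\to B)=1+\ell(A)$ and $\ell(\forall\alpha.A)=\ell(A)$.
\item A type $\forall\vec\alpha.A_0$, with $A_0$ plain, is \emph{flexible} if its leftmost leaf is one of the variables $\vec\alpha$.
\end{enumerate}
\end{defi}

Two observations on $A\le B$ will be used throughout. If $A$ is plain, then $B=A$. If $B$ is plain, then $B=T(A_0)$, so every term of type $A$ also has type $B$. The next lemma is standard.

\begin{lem}[Generation Lemma]\label{lem:gen}\hfill
\begin{enumerate}[i)]
\item If $\Gamma\vF x:C$, then $\Gamma(x)\le C$.
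\item If $\Gamma\vF\lambda x.M:C$, then $C=\forall\vec\alpha.(A\to B)$, with $\vec\alpha$ fresh and $\Gamma,x:A\vF M:B$.
\item If $\Gamma\vF MN:C$ and $C$ is plain, then $\Gamma\vF M:A\to B$ and $\Gamma\vF N:A$ for some $A$ and $B$ such that $B\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
A derivation ends with the rule for the outermost term constructor, followed by quantifier rules. These preserve the conclusions of i) and ii), in the second case because derivability is closed under type substitution. For iii), let $B$ be the type obtained by the application rule, and let $\vec\alpha$ be its free variables which are not free in $\Gamma$. As in i), we have $\forall\vec\alpha.B\le C$. Since $C$ is plain, $T(B)\le C$ for some $T$ moving only $\vec\alpha$. It remains to apply $T$ to the two premises.
\end{proof}

\begin{lem}[Leftmost Branch Lemma]\label{lem:left}\hfill
\begin{enumerate}[i)]
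\item If $A\le B$, then $\ell(A)\le\ell(B)$. If moreover $A$ is not flexible, then neither is $B$, and $\ell(A)=\ell(B)$.
\item If $A$ is not a variable, then $S(A)$ is flexible if and only if $A$ is. When they are flexible, $\ell(S(A))=\ell(A)$.
\item If $zz$ is typable in a context containing $z:B$, then $B$ is flexible.
\item If $\Gamma,z:B\vF\lambda f.fz:A$ and $A$ is flexible, then $\ell(A)\ge\ell(B)+2$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Substitution does not shorten branches. If $A$ is not flexible, its leftmost leaf is either free or bound below an arrow, and so it is neither replaced nor generalized.

ii) A bound leftmost leaf is unaffected by $S$. A free one lies below an arrow, and no variable of the type replacing it is bound by the outermost quantifiers of $S(A)$.

iii) We have $B\le C\to D$ and $B\le C$ for some $C$ and $D$. If $B$ were not flexible, i) would give $1+\ell(C)=\ell(B)=\ell(C)$.

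iv) We have $A=\forall\vec\alpha.(C\to D)$, where $C\le B'\to D'$ and $B\le B'$ for some $B'$ and $D'$. The leftmost leaf of $C$ is in $\vec\alpha$, hence free in $C$. So $C$ is not flexible, and $\ell(A)=1+\ell(C)=2+\ell(B')\ge2+\ell(B)$.
\end{proof}

Our source of undecidability is semi-unification. The following theorem is due to Kfoury, Tiuryn and Urzyczyn~\cite{KTU93}, and in its many-one form to Dudenhefner~\cite{Dud23}.

\begin{thm}\label{thm:su}
The following problem is $\Sigma^0_1$-complete under many-one reductions: given simple types $\tau_1,\nu_1,\tau_2,\nu_2$, decide whether there are substitutions $S,S_1,S_2$ of simple types such that $S_i(S(\tau_i))=S(\nu_i)$ for $i=1,2$.
\end{thm}

Put $\tau=\tau_1\to\tau_2$, $\mu_1=\nu_1\to\eta_1$ and $\mu_2=\eta_2\to\nu_2$, where $\eta_1,\eta_2$ are fresh variables. The equations above are solvable exactly when
\begin{equation}\label{eq:su}
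S_1(S(\tau))=S(\mu_1),\qquad S_2(S(\tau))=S(\mu_2)
\end{equation}
are solvable. From now on an \emph{instance} is a triple $E=(\tau,\mu_1,\mu_2)$ of simple arrow types. It is \emph{solvable} if~\eqref{eq:su} has a solution in simple types.

%%%%%%%%%%%%%%%%%%%%%%
\section{Encoding Semi-Unification}\label{sect:encoding}
%%%%%%%%%%%%%%%%%%%%%%

In this section we define $M_E$ and give it a type when $E$ is solvable. We reserve two type variables $\alpha$ and $o$, which do not occur in $E$. We put $\iota=o\lin o$ and $\one=\forall\beta.(\beta\lin\beta)$. An \emph{$\alpha$-type} is a simple type whose only variable is $\alpha$.

\begin{defi}[Auxiliary Terms]\label{def:aux}\hfill
\begin{enumerate}[i)]
\item We write $\seq{M_1,\ldots,M_r}$ for $(\lambda w_1\ldots\lambda w_r.I)M_1\ldots M_r$.
\item For every $\alpha$-type $U$ and every term $Z$, the terms $\In_U$ and $\Out_U(Z)$ are defined by
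\begin{align*}
\In_\alpha&=I, & \In_{U\to V}&=\lambda z.(\lambda w.\In_V)\,(\Out_U(z)),\\
\Out_\alpha(Z)&=Z\,I, & \Out_{U\to V}(Z)&=\Out_V(Z\,\In_U).
\end{align*}
\item Let $\rho$ be a simple arrow type, and let $U_1,\ldots,U_m$ be its distinct subformulae, including $\rho$. We put
\[
\rho^*=U_1\to\cdots\to U_m\to(U_1\to\rho)\to\cdots\to(U_m\to\rho)\to\rho,
\]
and we write $\rho^*[V]$ for the result of replacing every variable of $\rho^*$ by $V$. The \emph{witnesses} of $\rho$ are the terms $\lambda u_{U_1}\ldots\lambda u_{U_m}.\lambda h_{U_1}\ldots\lambda h_{U_m}.R$, where $R$ is one of
\[
u_\rho,\qquad h_U\,u_U,\qquad h_V\,(u_{U\to V}\,u_U).
\]
In the second case $U$ ranges over the subformulae of $\rho$, and in the third case $U\to V$ does.
\end{enumerate}
\end{defi}

The terms $\In_U$ and the witnesses are closed affine abstractions. If $\seq{M_1,\ldots,M_r}$ is typable in a system \F\ context, then every $M_i$ is typable in that context.

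\begin{exa}
The term $\In_{\alpha\to\alpha}$ is $\lambda z.(\lambda w.I)(zI)$. It has type $\one\lin\one$. It cannot have a type $\forall\delta.(\delta\lin B)$, because it applies its argument. Nor can it have a type $\forall\delta.(A\lin\delta)$, because it returns an abstraction. We will use $\In_U$ in this way to rule out types more general than $U$.
\end{exa}

\begin{defi}[The Term $M_E$]\label{def:term}
Let $E=(\tau,\mu_1,\mu_2)$, and put
\[
\rho_b=(\gamma\to\gamma\to\gamma)\to\gamma,\qquad \rho_c=\mu_1\to\mu_2\to\tau.
\]
Let $\mathcal U$ be the set of subformulae of the types $\rho_e^*[\alpha]$ and $\rho_e^*[\alpha\to\alpha]$, for $e\in\{b,c\}$.
\begin{enumerate}[i)]
\item The \emph{parameters} $p_1,\ldots,p_n$ are the term variables listed in Table~\ref{tab:param}, in that order. Thus $p_1=y$, $p_2=k$ and $p_n=d$. We also write $v_\alpha$ for $y$. The table gives a list of \emph{tests} for each parameter. The second test of $k$ has a free variable $x$, and all the others are closed.
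\item For $e\in\{b,c\}$, let $\hat e=e\,(dI)\ldots(dI)$, with $2m$ arguments, where $m$ is the number of distinct subformulae of $\rho_e$. The \emph{checks} are the terms
\begin{align}
&s_U\,v_U && (U\in\mathcal U),\label{chk:sink}\\
&s_V\,(v_{U\to V}\,v_U) && (U\to V\in\mathcal U),\label{chk:source}\\
&s_{\rho_e^*[\alpha]}\;e\quad\text{and}\quad s_{\rho_e^*[\alpha\to\alpha]}\;e && (e\in\{b,c\}),\label{chk:scheme}\\
&\hat b\,(\lambda z_1.\lambda z_2.\hat c\,z_1z_2).\label{chk:main}
\end{align}
\item The \emph{calls} are the terms $xR_1\ldots R_{i-1}R$, where $R$ is any test of a parameter $p_i$, and $R_j$ is the first test of $p_j$.
\item Finally,
\[
N=\seq{\text{all the checks}},\qquad
Q=\lambda p_1\ldots\lambda p_n.\seq{ky,N},\qquad
M_E=(\lambda x.\seq{\text{all the calls}})\,Q.
\]
\end{enumerate}
\end{defi}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
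\hline
Parameter $p$ & Tests of $p$ & Intended type $A_p$\\
\hline
$y$ & $I$ & $\alpha$\\
$k$ & $\lambda z.\seq{zz}$,\quad $\lambda z.\seq{x(\lambda f.fz)}$ & (depends on the system)\\
$v_U$\quad($U\in\mathcal U$, $U\ne\alpha$) & $\In_U$ & $U$\\
$s_U$\quad($U\in\mathcal U$) & $\In_{U\to\alpha}$ & $U\lin\alpha$\\
$e\in\{b,c\}$ & the witnesses of $\rho_e$ & the universal closure of $\rho_e^*$\\
$d$ & none & $\forall\beta.(\iota\lin\beta)$\\
\hline
\end{tabular}
\end{center}
\caption{The parameters of $Q$.}\label{tab:param}
\end{table}

The term $M_E$ is closed, and it is computable from $E$. We first type its parts which need no modality, since they are the same in all the systems we consider.

\begin{lem}\label{lem:affine}
The following judgements have \PETAS\ derivations in which $!$ does not appear.
\begin{enumerate}[i)]
\item $\emptyset\mid\emptyset\mid\emptyset\vdash R:A_p\{\one/\alpha\}$, for every test $R$ of a parameter $p\ne k$.
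\item $\emptyset\mid\emptyset\mid z:\one\vdash\seq{zz}:\iota$ and $\emptyset\mid\emptyset\mid z:\one\vdash\lambda f.fz:(\one\lin o)\lin o$.
\item $\emptyset\mid\emptyset\mid\{p:A_p\}_{p\ne k}\vdash N:\iota$, provided $E$ is solvable.
\end{enumerate}
\end{lem}
\begin{proof}
i) By induction on $U$, the term $\In_U$ has type $U\{\one/\alpha\}$, and $\Out_U(Z)$ has type $\iota$ whenever $Z$ has type $U\{\one/\alpha\}$. A witness of $\rho$ receives the type $\rho^*$ by declaring $u_U:U$ and $h_U:U\lin\rho$, and this type can be generalized.

ii) For the first judgement, instantiate $\one$ to $\iota\lin\iota$ and to $\iota$. The second is immediate.

iii) The checks~\eqref{chk:sink}, \eqref{chk:source} and~\eqref{chk:scheme} have type $\alpha$. The term $dI$ has every type, so $\hat e$ has every substitution instance of $\rho_e$ as a type. Take a solution of~\eqref{eq:su}, renamed so that it involves neither $\alpha$ nor $o$, and let $G$ be the universal closure of $S(\tau)$. Declare $z_1:G$ and $z_2:G$ in the linear context. By instantiation, $z_i$ has type $S_i(S(\tau))=S(\mu_i)$. Giving $\hat c$ the type $S(\rho_c)$, we obtain $\hat c\,z_1z_2:S(\tau)$. Only $\alpha$ and $o$ are free in the context, so $\hat c\,z_1z_2$ also has type $G$. Giving $\hat b$ the type $(G\lin G\lin G)\lin G$, we obtain the type $G$ for the check~\eqref{chk:main}.
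\end{proof}

\begin{prop}\label{prop:complete}
If $E$ is solvable, then $\emptyset\mid\emptyset\mid\emptyset\vdash M_E:\oc\iota$ has a derivation of level $2$.
\end{prop}
\begin{proof}
Let
\[
\sigma=\forall\alpha.\bigl(\oc\alpha\lin(\oc\alpha\lin\oc\iota)\lin\oc A_{p_3}\lin\cdots\lin\oc A_{p_n}\lin\iota\bigr).
\]
Declare $k:\oc\alpha\lin\oc\iota$ in the linear context, and $p:\oc A_p$ in the modal context for every other parameter. One instance of $!$ gives $y:\oc\alpha$, and hence $ky:\oc\iota$. Another one, applied to Lemma~\ref{lem:affine}.iii), gives $N:\oc\iota$. So $Q$ has type $\sigma$ at level $1$, and type $\oc\sigma$ at level $2$.

Now declare $x:\sigma$ in the parking context. By Lemma~\ref{lem:affine}.i), every test of $p\ne k$ has type $\oc A_p\{\one/\alpha\}$ at level $1$. Both tests of $k$ have type $\oc\one\lin\oc\iota$ at level $1$. For the first one, apply $!$ to $\seq{zz}$. For the second one, apply $!$ to $\lambda f.fz$, instantiate $\alpha$ with $(\one\lin o)\lin o$ in the type of $x$, and apply $!$ to the term $I$ occurring in the definition of $\seq{\cdot}$. Thus every call is typable at level $1$, by instantiating $\alpha$ with $\one$ in the type of its head. A last instance of $!$ gives
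\[
\emptyset\mid x:\oc\sigma\mid\emptyset\vdash\seq{\text{all the calls}}:\oc\iota
\]
at level $2$, and the rules $I^I_\lin$ and $E_\lin$ complete the derivation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Forcing Types}\label{sect:forcing}
%%%%%%%%%%%%%%%%%%%%%%

We now extract a solution of $E$ from an arbitrary system \F\ typing of $M_E$. Up to Proposition~\ref{prop:sound} we assume that such a typing exists, and all types and judgements are those of system~\F.

\begin{lem}[Interface Lemma]\label{lem:interface}
There are a type $\sigma$ and a context $\Pi$, assigning a type $P_p$ to every parameter $p$, with the following properties.
\begin{enumerate}[i)]
\item The term $ky$ and all the checks are typable in $\Pi$.
\item If $xN_1\ldots N_i$, with $1\le i\le n$, is typable in a context $\Gamma$ containing $x:\sigma$, then $\Gamma\vF N_i:S(P_{p_i})$ for some $S$.
\item Every test of $p$ has a type $S(P_p)$ in a context containing $x:\sigma$. The substitution $S$ may depend on the test.
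\end{enumerate}
\end{lem}
\begin{proof}
There is a type $\sigma$ of $Q$ such that the calls are typable in a context containing $x:\sigma$. By repeated use of Lemma~\ref{lem:gen}.ii), we have $\sigma=\sigma_1$, where $\sigma_i=\forall\vec\alpha_i.(P_{p_i}\to\sigma_{i+1})$ for $i\le n$, and the body of $Q$ is typable in a context $\Pi$ assigning $P_p$ to $p$. This gives i).

By induction on $i\le n$, every plain type of $xN_1\ldots N_{i-1}$ in $\Gamma$ has the form $S(P_{p_i}\to\sigma_{i+1})$. Indeed, such a type $C$ satisfies $S'(\sigma_i)\le C$ for some $S'$. This follows from Lemma~\ref{lem:gen}.i) if $i=1$, and from Lemma~\ref{lem:gen}.iii) and the induction hypothesis otherwise. Point ii) follows, and iii) is ii) applied to the calls.
\end{proof}

Tests are abstractions, so $P_p\ne\bot$ for every $p\ne d$. Consequently, if such a parameter has a type $A'\to B'$ in $\Pi$, then
\begin{equation}\label{eq:fun}
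P_p=\forall\vec\delta.(A\to B),\qquad A'=T(A),\qquad B'=T(B),
\end{equation}
for some $T$ moving only $\vec\delta$.

The first step is the one where duplication is exploited. The first test of $k$ needs a flexible argument. The second test lengthens the leftmost branch of its argument and sends the result back to $y$. Only a type variable can accommodate both.

\begin{lem}[Atom Lemma]\label{lem:atom}
The type $P_y$ is a variable.
\end{lem}
\begin{proof}
Since $ky$ is typable, $P_k=\forall\vec\delta.(A\to B)$ and $P_y\le T(A)$, with $T$ moving only $\vec\delta$. The first test of $k$ has a type $\forall\vec\delta.(S(A)\to S(B))$, where $S$ does not move $\vec\delta$. Hence $zz$ is typable with $z:S(A)$, and $S(A)$ is flexible by Lemma~\ref{lem:left}.iii).

Suppose that $A$ is not a variable. By Lemma~\ref{lem:left}.ii), $A$ is flexible, and all its substitution instances are flexible with the same value of $\ell$. By Lemma~\ref{lem:left}.i), $P_y$ is flexible and
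\[
\ell(P_y)\le\ell(T(A))=\ell(A).
\]
The second test of $k$ shows that $x(\lambda f.fz)$ is typable in a context containing $x:\sigma$ and $z:S'(A)$, for some $S'$. By Lemma~\ref{lem:interface}.ii), the term $\lambda f.fz$ has a type $S''(P_y)$ in this context. Points ii) and iv) of Lemma~\ref{lem:left} give
\[
\ell(P_y)=\ell(S''(P_y))\ge\ell(S'(A))+2=\ell(A)+2,
\]
a contradiction.

So $A$ is a variable. It is not in $\vec\delta$, since otherwise $S(A)=A$ would not be flexible. Hence $P_y\le T(A)=A$. As $P_y\ne\bot$, we conclude that $P_y=A$.
\end{proof}

Renaming the type variables of $\Pi$ preserves the properties in Lemma~\ref{lem:interface}. We may therefore assume that $P_y=\alpha$. The second step propagates this information to all the types in $\mathcal U$. It relies on a property of the terms $\In_U$.

\begin{defi}
We define inductively when a type \emph{falls short} of an $\alpha$-type. A variable falls short of every $\alpha$-type. A type $A\to B$ falls short of $U\to V$ if $A$ falls short of $U$ or $B$ falls short of $V$.
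\end{defi}

A type which falls short of some $U$ is plain. We will also use the following fact, which is immediate by induction on $A$:
\begin{quote}
$(\dagger)$\quad If $T(A)$ is the $\alpha$-type $U$, and $A$ has a free variable which is not moved by $S$, then $S(A)$ falls short of $U$.
\end{quote}

\begin{lem}\label{lem:short}\hfill
\begin{enumerate}[i)]
\item If $A$ falls short of $U$, then $\In_U$ does not have type $A$ in any context.
\item If $A$ falls short of $U$ and every plain type of $Z$ in $\Gamma$ equals $A$, then $\Out_U(Z)$ is not typable in $\Gamma$.
\item If $\In_{U\to V}$ has type $\forall\vec\delta.(A\to\forall\vec\epsilon.B)$ in some context, then $A$ does not fall short of $U$, and $B$ does not fall short of $V$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that iii) follows from ii) for $U$ and i) for $V$. By Lemma~\ref{lem:gen}.ii) and instantiation, $(\lambda w.\In_V)(\Out_U(z))$ has type $B$ in a context containing $z:A$. If $A$ fell short of $U$, it would be plain and hence the only type of $z$, against ii). If $B$ fell short of $V$, it would be plain. By Lemma~\ref{lem:gen}, $\In_V$ would then have a type $D\le B$, and so the type $B$, against i).

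We now prove i) and ii) by induction on $U$. Suppose that $A$ is a variable. Then i) holds because $\In_U$ is an abstraction, and ii) holds because $Z$ is applied to an argument in $\Out_U(Z)$.

Otherwise $A=A_1\to A_2$ and $U=U_1\to U_2$. Point i) is then a special case of iii) for $U_1$ and $U_2$. For ii), suppose that $\Out_{U_2}(Z\,\In_{U_1})$ is typable in $\Gamma$. Then so is $Z\,\In_{U_1}$, and $\In_{U_1}$ has type $A_1$. By i), $A_1$ does not fall short of $U_1$. So $A_2$ falls short of $U_2$, and in particular it is plain. By Lemma~\ref{lem:gen}.iii), every plain type of $Z\,\In_{U_1}$ equals $A_2$. This contradicts ii) for $U_2$.
\end{proof}

\begin{lem}[Simple Types Lemma]\label{lem:simple}
For every $U\in\mathcal U$, we have $P_{v_U}=U$, and $P_{s_U}$ has the form $\forall\vec\delta.(U\to B)$ with $\alpha\notin\vec\delta$. In particular, if $s_UZ$ is typable in $\Pi$, then $\Pi\vF Z:U$.
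\end{lem}
\begin{proof}
We first show that the claim on $v_U$ implies the claim on $s_U$. If $P_{v_U}=U$, then $U$ is the only type of $v_U$. By the check~\eqref{chk:sink} and by~\eqref{eq:fun}, we have $P_{s_U}=\forall\vec\delta.(A\to B)$ and $T(A)=U$, with $T$ moving only $\vec\delta$. The test $\In_{U\to\alpha}$ has a type $\forall\vec\delta.(S(A)\to S(B))$, where $S$ does not move $\vec\delta$. By Lemma~\ref{lem:short}.iii) and $(\dagger)$, no variable of $\vec\delta$ occurs in $A$. Hence $A=T(A)=U$.

The claim on the parameters $v_U$ is proved by induction on the index. For $\alpha$ it is the Atom Lemma. Consider $U\to V\in\mathcal U$. By the check~\eqref{chk:source} and the claim on $s_V$, the term $v_{U\to V}\,v_U$ has type $V$. By Lemma~\ref{lem:gen}.iii) and~\eqref{eq:fun}, we can write
\[
P_{v_{U\to V}}=\forall\vec\delta.(A\to\forall\vec\epsilon.B),\qquad T(A)=U,\qquad T(\forall\vec\epsilon.B)\le V,
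\]
where $B$ is plain and $T$ moves only $\vec\delta$. There is a substitution $T'$, moving only $\vec\delta$ and $\vec\epsilon$, such that $T'(B)=V$. This is trivial if $B$ is one of the variables $\vec\delta$. Otherwise $T(B)$ is plain, and it follows from the definition of $\le$.

The test $\In_{U\to V}$ has a type $\forall\vec\delta.(S(A)\to\forall\vec\epsilon.S(B))$, where $S$ moves neither $\vec\delta$ nor $\vec\epsilon$. By Lemma~\ref{lem:short}.iii) and $(\dagger)$, none of these variables occurs in $A$ or in $B$. Hence $A=U$ and $B=V$, and the quantifiers are vacuous.
\end{proof}

The third step concerns $b$ and $c$. The checks make their types closed, so that all the witnesses have to share one and the same type.

\begin{lem}[Type Schemes Lemma]\label{lem:scheme}
For $e\in\{b,c\}$, every plain type of $\hat e$ in $\Pi$ has the form $S(\rho_e)$.
\end{lem}
\begin{proof}
Write $\rho$ for $\rho_e$, and let $P_e=\forall\vec\delta.C$ with $C$ plain. By the checks~\eqref{chk:scheme} and Lemma~\ref{lem:simple}, there are $T$ and $T'$, moving only $\vec\delta$, such that
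\[
T(C)=\rho^*[\alpha],\qquad T'(C)=\rho^*[\alpha\to\alpha].
\]
So $C$ is a simple type. An occurrence of a free variable in $P_e$ would give a position which is a leaf in both right-hand sides. There is no such position, so $P_e$ is closed. By Lemma~\ref{lem:interface}.iii), every witness of $\rho$ has type $P_e$, and hence type $C$.

By Lemma~\ref{lem:gen}.ii), we have
\[
C=X_{U_1}\to\cdots\to X_{U_m}\to H_{U_1}\to\cdots\to H_{U_m}\to Y,
\]
and the body of every witness has type $Y$ under the declarations $u_U:X_U$ and $h_U:H_U$. All these types are simple, and $A\le B$ implies $A=B$ when $A$ is simple. Applied to the three kinds of bodies in turn, Lemma~\ref{lem:gen} therefore gives
\[
Y=X_\rho,\qquad H_U=X_U\to Y,\qquad X_{U\to V}=X_U\to X_V.
\]
So $Y$ is obtained from $\rho$ by replacing every variable $\beta$ by $X_\beta$. In particular $Y$ is an arrow.

Let $C_j$ be $C$ without its first $j$ arguments. This is an arrow for every $j\le2m$. By Lemma~\ref{lem:gen} and induction on $j$, every plain type of $e$ applied to $j$ arguments is a substitution instance of $C_j$. The case $j=2m$ proves the lemma.
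\end{proof}

\begin{prop}\label{prop:sound}
If $M_E$ is typable in system \F, then $E$ is solvable.
\end{prop}
\begin{proof}
The check~\eqref{chk:main} is typable in $\Pi$. By Lemma~\ref{lem:scheme}, the argument of $\hat b$ has a type $G\to G\to G$. Write $G=\forall\vec\delta.G_0$ with $G_0$ plain. Then
\[
\Pi,z_1:G,z_2:G\vF\hat c\,z_1z_2:G_0.
\]
Two applications of Lemma~\ref{lem:gen}.iii) give $\hat c:A_1\to B_1$, $z_1:A_1$ and $z_2:A_2$, where $B_1\le A_2\to B_2$ and $B_2\le G_0$. The variables $z_i$ do not occur in $\hat c$, so Lemma~\ref{lem:scheme} applies and gives $A_1\to B_1=S(\mu_1\to\mu_2\to\tau)$ for some $S$. Since $B_1$ and $S(\tau)$ are arrows, we get $A_i=S(\mu_i)$ and $G_0=S(\tau)$. Moreover $G\le S(\mu_i)$, and $S(\mu_i)$ is an arrow. Hence $S(\mu_i)=S_i(G_0)=S_i(S(\tau))$ for some $S_i$.

This is a solution of~\eqref{eq:su} in the types of system \F. Choose a variable $\zeta$ moved by none of $S,S_1,S_2$. Let $|A|$ be obtained from $A$ by replacing every bound variable by $\zeta$ and deleting the quantifiers, and let $|T|$ map $\beta$ to $|T(\beta)|$. If $T$ does not move $\zeta$, then $|T(A)|=|T|(|A|)$. So $|S|,|S_1|,|S_2|$ is a solution in simple types.
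\end{proof}

\begin{thm}[Undecidability]\label{thm:etas}
Typability in \PETAS\ is $\Sigma^0_1$-complete. For every $l\ge2$, so is the existence of a typing of level at most $l$.
\end{thm}
\begin{proof}
Derivations can be enumerated. Every \PETAS\ derivation erases to a system \F\ derivation. So, by Propositions~\ref{prop:complete} and~\ref{prop:sound}, the map $E\mapsto M_E$ reduces semi-unification to each of these problems.
\end{proof}

\begin{rem}
In Proposition~\ref{prop:complete}, quantifiers are instantiated only by modality-free types, and the positions of the instances of $!$ depend on $E$ but not on its solution. So the problem remains undecidable if instantiation is restricted in this way, and even if all the boxes are supplied with the term.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%
\section{Type Inference at Level One}\label{sect:levelone}
%%%%%%%%%%%%%%%%%%%%%%

We prove that the bound $l\ge2$ in Theorem~\ref{thm:etas} cannot be lowered. The procedure guesses the boxes, normalizes the part of the term outside them, and looks for a confusion between a box and a function. We use Hindley's theorem that every affine term is simply typable~\cite{Hindley89}, and rewriting at a distance in the style of~\cite{AK10}.

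\begin{defi}[Boxings]\hfill
\begin{enumerate}[i)]
\item A \emph{boxing} of a term is a set of pairwise disjoint subterm occurrences, called \emph{boxes}, satisfying two conditions. Every variable bound inside a box occurs at most once. Every other variable is \emph{single} (it has exactly one occurrence, outside the boxes), \emph{shared} (it occurs, and only inside boxes) or \emph{idle} (it does not occur).
\item \emph{Extended terms} may also contain, outside the boxes, the construct $\letin{x}{N}{P}$, where $x$ is shared or idle. Lists of such constructs are given by $L::=[\,]\mid\letin{x}{N}{L}$.
\item The following rules apply anywhere outside the boxes:
\begin{align*}
L[\lambda x.P]\,N&\rightsquigarrow L[P\{N/x\}] &&\text{if $x$ is single,}\\
L[\lambda x.P]\,N&\rightsquigarrow L[\letin{x}{N}{P}] &&\text{otherwise.}
\end{align*}
Boxes are treated as atoms: a box does not count as a variable, an abstraction or an application.
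\item A \emph{clash} is a subterm $L[B]\,N$ where $B$ is a box, or a subterm $\letin{x}{L[\lambda y.N]}{P}$ where $x$ is shared.
\end{enumerate}
\end{defi}

A step removes one application, and it neither copies nor erases its argument. So a normal form is reached in linearly many steps, and the remaining variables keep their kinds.

\begin{lem}\label{lem:noclash}
If $M$ has a typing of level at most $1$, then it has a boxing none of whose reducts contains a clash.
\end{lem}
\begin{proof}
Take as boxes the subjects of the instances of $!$. A variable in a linear context occurs at most once, and never under a further instance of $!$. A variable in a modal context occurs only under such an instance. Parking contexts are empty outside the boxes. Hence we have a boxing, and the shared variables have modal types.

Add to system \F\ a type constant $\Box$, and type extended terms as follows. A box has type $\Box$, whatever it contains. The abstraction rule requires a shared variable to have type $\Box$. The term $\letin{x}{N}{P}$ has type $B$ in $\Gamma$ if $P$ has type $B$ in $\Gamma$ and $N$ has some type in $\Gamma$, which must be $\Box$ when $x$ is shared. Replacing the maximal modal subformulae of a type by $\Box$ commutes with substitution. So the given typing yields a derivation for the boxed term in this system.

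Quantifier rules following a $\mathit{let}$ can be moved to its body. So, if $L[\lambda x.P]$ has type $A\to B$, then $\lambda x.P$ has this type. As in Lemma~\ref{lem:gen}.ii), $P$ has type $B$ under $x:A$, where $A=\Box$ if $x$ is shared. It follows that both rewriting rules preserve types. The first does so by the usual substitution lemma, and the second because $x$ does not occur outside the boxes. Finally, a clash has no type, since $\Box$ is the only type of a box and is never the type of an abstraction.
\end{proof}

For the converse we need types for the boxes. If $U$ is a simple type, let $U^+$ be obtained by replacing every variable $\beta$ by $\beta'\lin\beta''$, where $\beta'$ and $\beta''$ are new variables. If $R$ is an affine term and $U$ is the type in its principal simple typing, let $G_R$ be the universal closure of $U^+$. We call the types $G_R$ \emph{generic}. They are closed linear types of \PETAS. If $R$ has the simple type $V$ in some context, then $V=S(U)$ for some $S$. Since every $S(\beta)^+$ is an arrow, $V^+$ is an instance of $G_R$.

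\begin{lem}\label{lem:generic}
Let $B$ be a term whose bound variables occur at most once, and let $\Theta$ assign generic types to its free variables. Then $\emptyset\mid\emptyset\mid\Theta\vdash B:G$ is derivable at level $0$, for some generic $G$.
\end{lem}
\begin{proof}
Let $\Theta(x_i)=G_{R_i}$. Replace each occurrence of $x_i$ in $B$ by a copy of $R_i$ with fresh variables. The resulting term $R$ is affine. Apply $(\cdot)^+$ to a derivation of its principal simple typing. Each copy of $R_i$ now has an instance of $G_{R_i}$ as its type, so its subderivation can be replaced by $A^P$ followed by instances of $E_\forall$. As the types in $\Theta$ are closed, we can generalize and obtain $B:G_R$.
\end{proof}

\begin{lem}\label{lem:clashfree}
If a boxing of $M$ reduces to a normal form without clashes, then $M$ has a typing of level at most $1$.
\end{lem}
\begin{proof}
Consider the types $H::=o\mid H\lin H\mid\oc G$, with $G$ generic. A \emph{labelling} of an extended term assigns such a type to each single, shared or idle variable, to each box, and to each subterm occurrence outside the boxes. It must satisfy the following conditions.
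\begin{enumerate}[$\bullet$]
\item Variables, abstractions and applications obey the rules of simple types, and shared variables have modal types.
\item In $\letin{x}{N}{P}$, the variable $x$ has the type of $N$, and the whole term has the type of $P$.
\item A box $B$, whose free variables have the types $\oc\Theta$, has a type $\oc G$ such that $\emptyset\mid\emptyset\mid\Theta\vdash B:G$ is derivable at level $0$.
\end{enumerate}
Call an extended term \emph{neutral} if it is $L[R]$, with $R$ a variable or an application. We claim that a normal form without clashes has a labelling, for any choice of types $\oc G$ for its free shared variables. Moreover, its type can be prescribed at will if it is neutral. We proceed by induction on the term. No conflict can arise on single variables, since they occur once.

A variable takes any type, and a box is handled by Lemma~\ref{lem:generic}. For $\lambda x.P$, give $x$ the type $\oc G_I$ unless it is single, and label $P$. In an application $PN$ the term $P$ is neutral, since there is neither a redex nor a clash. So we label $N$ first and then prescribe the appropriate arrow type for $P$. For $\letin{x}{N}{P}$, we label $N$ and then $P$. If $x$ is shared, then $N$ is neutral or has the form $L[B]$ with $B$ a box, and in both cases it can be given a modal type. This proves the claim.

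If $P\rightsquigarrow P'$ and $P'$ has a labelling, then so has $P$. For the first rule, give $x$ the type of the unique copy of $N$. For the second rule, keep the type of $x$. Hence the boxing of $M$ has a labelling.

This labelling is a \PETAS\ typing of level at most $1$. Variables are declared in the linear or modal context according to their types, and every box is typed by one instance of $!$. The occurrence of a single variable having a modal type is typed by $A^L$ followed by $!$.
\end{proof}

\begin{thm}[Level One]\label{thm:levelone}
The existence of a \PETAS\ typing of level at most $1$ is decidable in nondeterministic polynomial time.
\end{thm}
\begin{proof}
Guess a boxing, reduce it to a normal form, and accept if there is no clash. Lemmas~\ref{lem:noclash} and~\ref{lem:clashfree} show that this procedure is correct.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions to other Logics}\label{sect:other}
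%%%%%%%%%%%%%%%%%%%%%%

Proposition~\ref{prop:sound} only mentions system \F. To treat another system it is therefore enough to type $M_E$ in it when $E$ is solvable. Each of the systems below contains the modality-free second-order affine calculus. The judgements of Lemma~\ref{lem:affine} hold in that calculus, once the occurrences of the parked variables are given distinct names.

Judgements of \DLAL~\cite{BaillotTerui04} have the form $\Gamma;\Delta\vdash M:A$. Variables in $\Gamma$ can be contracted, and are abstracted with an arrow $\Rightarrow$. Variables in $\Delta$ cannot be contracted, and are abstracted with $\lin$. Besides these rules and weakening, we use
\[
\infer[\S i]{\Gamma;\emptyset\vdash M:\S A}{\emptyset;\Gamma\vdash M:A}
\qquad\qquad
\infer[{\Rightarrow}e]{\Gamma,z:C;\Delta\vdash MN:B}{\Gamma;\Delta\vdash M:A\Rightarrow B & \emptyset;z:C\vdash N:A}
\]
where $z:C$ may be absent. The \emph{depth} of a derivation is the maximum number of premises of $\S i$ and right premises of ${\Rightarrow}e$ on a branch.

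Second-order \SAL~\cite{Lafont04,BaillotMogbil04} adds to the affine calculus the rules of soft promotion and multiplexing:
\[
\infer{\oc\Gamma\vdash M:\oc A}{\Gamma\vdash M:A}
\qquad\qquad
\infer{\Gamma,x:\oc A\vdash M\{x/x_1,\ldots,x/x_r\}:B}{\Gamma,x_1:A,\ldots,x_r:A\vdash M:B}
\]

\begin{prop}\label{prop:other}
If $E$ is solvable, then $M_E$ is typable in \DLAL\ at depth $2$. It is also typable in second-order \LAL, \EAL\ and \SAL.
\end{prop}
\begin{proof}
For \DLAL, take
\[
\sigma=\forall\alpha.\bigl(\alpha\Rightarrow(\alpha\Rightarrow\S\iota)\lin A_{p_3}\Rightarrow\cdots\Rightarrow A_{p_n}\Rightarrow\iota\bigr).
\]
The term $N$ has type $\S\iota$ by $\S i$ and contraction, and $ky$ has type $\S\iota$ by ${\Rightarrow}e$. Contracting $y$, we obtain $Q:\sigma$ at depth $1$.

Both tests of $k$ have type $\one\Rightarrow\S\iota$. For the first one we use $\S i$ and contraction. For the second one we use $\S i$ on $I$, and ${\Rightarrow}e$ on $\lambda f.fz$, which has just one occurrence of a free variable. The variable $x$ stays linear in this test. The tests of $k$ are passed through a linear arrow, and all the other tests are closed. So the calls are typable at depth $1$, with a separate linear variable of type $\sigma$ for each occurrence of $x$. By $\S i$, contraction and abstraction, $\lambda x.\seq{\text{all the calls}}$ has type $\sigma\Rightarrow\S\iota$. Since $Q$ is closed, $M_E$ has type $\S\iota$ at depth $2$.

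A \DLAL\ derivation yields an \LAL\ derivation for the same term, by translating $A\Rightarrow B$ as $\oc A\lin B$~\cite[Proposition~6]{BaillotTerui04}. Replacing $\S$ by $!$ then yields an \EAL\ derivation.

For \SAL, take
\[
\sigma=\forall\alpha.\bigl(\oc\oc\alpha\lin(\oc\alpha\lin\iota)\lin\oc A_{p_3}\lin\cdots\lin\oc A_{p_n}\lin\iota\bigr).
\]
Multiplexing merges the occurrences in $N$ of each parameter $p\ne k$ into a variable of type $\oc A_p$. One more multiplexing merges the resulting $y:\oc\alpha$ with the one in $ky$. So $Q$ has type $\sigma$, and by promotion type $\oc\sigma$.

The first test of $k$ has type $\oc\one\lin\iota$ by multiplexing. The second one has type $\oc\oc\one\lin\iota$, by promoting $\lambda f.fz$ twice. The only call containing it is $x\,I\,(\lambda z.\seq{x(\lambda f.fz)})$, which we type by instantiating $\alpha$ with $\oc\one$ in its head. In the other calls we instantiate $\alpha$ with $\one$. Closed tests are promoted as many times as needed. Multiplexing the occurrences of $x$, we obtain $M_E:\iota$.
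\end{proof}

Let $\mathcal L$ be the set of closed terms which are typable at the same time in \PETAS\ at level $2$, in \DLAL\ at depth $2$, and in second-order \SAL. Let $\mathcal F$ be the set of terms typable in system \F.

\begin{thm}[Inseparability]\label{thm:main}
Every set of terms $\mathcal X$ such that $\mathcal L\subseteq\mathcal X\subseteq\mathcal F$ is $\Sigma^0_1$-hard under many-one reductions.
\end{thm}
\begin{proof}
If $E$ is solvable, then $M_E\in\mathcal L$ by Propositions~\ref{prop:complete} and~\ref{prop:other}. If it is not, then $M_E\notin\mathcal F$ by Proposition~\ref{prop:sound}. The result follows from Theorem~\ref{thm:su}.
\end{proof}

\begin{cor}\label{cor:all}
Typability is $\Sigma^0_1$-complete in \PETAS, in \DLAL, and in second-order \EAL, \LAL\ and \SAL. In each of these systems, the set of closed terms of a given type $A$ is either empty or $\Sigma^0_1$-complete.
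\end{cor}
\begin{proof}
In each system derivations can be enumerated, and they erase to system \F\ derivations. This gives the first claim. If $R$ is a closed term of type $A$, then $(\lambda w.R)M_E$ has type $A$ when $E$ is solvable, and has no type otherwise.
\end{proof}

In particular, let $W$ be the \DLAL\ type of binary words. No algorithm decides whether a pure term has type $W\lin W$, that is, whether \DLAL\ certifies it at this type as a polynomial time function on words.

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sect:conclusions}
%%%%%%%%%%%%%%%%%%%%%%

We proved that polymorphic type inference is undecidable for the light logics, and in particular for the system \PETAS\ of~\cite{CDR08}. By Theorem~\ref{thm:main}, a decidable type system for pure terms must either reject some term of $\mathcal L$ or accept some term which system \F\ rejects. In \PETAS, undecidability appears exactly when boxes can be nested.

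Three questions remain. We proved decidability at level one only for \PETAS, and the corresponding problem for \DLAL\ is not settled here. Our analysis of types does not cover system $\F_\omega$. Finally, we do not know whether light typability is decidable for terms known to be typable in system \F, when the derivation to be decorated is not fixed as it is in~\cite{ABT07}.

\begin{thebibliography}{99}

\bibitem{AK10}
Beniamino Accattoli and Delia Kesner.
\newblock The structural $\lambda$-calculus.
\newblock In {\em Computer Science Logic}, 2010.

\bibitem{AspertiRoversi02}
Andrea Asperti and Luca Roversi.
\newblock Intuitionistic light affine logic.
\newblock {\em ACM Transactions on Computational Logic}, 3(1):137--175, 2002.

\bibitem{ABT07}
Vincent Atassi, Patrick Baillot, and Kazushige Terui.
\newblock Verification of {P}time reducibility for system {F} terms: type inference in dual light affine logic.
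\newblock {\em Logical Methods in Computer Science}, 3(4:10), 2007.

\bibitem{Baillot04}
Patrick Baillot.
\newblock Type inference for light affine logic via constraints on words.
\newblock {\em Theoretical Computer Science}, 328(3):289--323, 2004.

\bibitem{BaillotMogbil04}
Patrick Baillot and Virgile Mogbil.
\newblock Soft lambda-calculus: a language for polynomial time computation.
\newblock In {\em Foundations of Software Science and Computation Structures}, pages 27--41, 2004.

\bibitem{BaillotTerui04}
Patrick Baillot and Kazushige Terui.
\newblock Light types for polynomial time computation in lambda-calculus.
\newblock In {\em Logic in Computer Science}, pages 266--275, 2004.
\newblock Numbering as in arXiv:cs/0402059.

\bibitem{BaillotTerui05}
Patrick Baillot and Kazushige Terui.
\newblock A feasible algorithm for typing in elementary affine logic.
\newblock In {\em Typed Lambda Calculi and Applications}, pages 55--70, 2005.

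\bibitem{CS16}
Jacek Chrz\k{a}szcz and Aleksy Schubert.
\newblock The role of polymorphism in the characterisation of complexity by soft types.
\newblock {\em Information and Computation}, 248, 2016.

\bibitem{CDR08}
Paolo Coppola, Ugo Dal~Lago, and Simona Ronchi Della~Rocca.
\newblock Light logics and the call-by-value lambda calculus.
\newblock {\em Logical Methods in Computer Science}, 4(4:5), 2008.

\bibitem{CoppolaMartini01}
Paolo Coppola and Simone Martini.
\newblock Typing lambda terms in elementary logic with linear constraints.
\newblock In {\em Typed Lambda Calculi and Applications}, pages 76--90, 2001.

\bibitem{Dud21}
Andrej Dudenhefner.
\newblock The undecidability of system {F} typability and type checking for reductionists.
\newblock In {\em Logic in Computer Science}, pages 1--10, 2021.

\bibitem{Dud23}
Andrej Dudenhefner.
\newblock Constructive many-one reduction from the halting problem to semi-unification (extended version).
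\newblock {\em Logical Methods in Computer Science}, 19(4:22), 2023.

\bibitem{GR88}
Paola Giannini and Simona Ronchi Della~Rocca.
\newblock Characterization of typings in polymorphic type discipline.
\newblock In {\em Logic in Computer Science}, pages 61--70, 1988.

\bibitem{Girard98}
Jean-Yves Girard.
\newblock Light linear logic.
\newblock {\em Information and Computation}, 143(2):175--204, 1998.

\bibitem{Hindley89}
J.~Roger Hindley.
\newblock {BCK}-combinators and linear $\lambda$-terms have types.
\newblock {\em Theoretical Computer Science}, 64(1):97--105, 1989.

\bibitem{KTU93}
Assaf~J. Kfoury, Jerzy Tiuryn, and Pawe{\l} Urzyczyn.
\newblock The undecidability of the semi-unification problem.
\newblock {\em Information and Computation}, 102(1):83--101, 1993.

\bibitem{Lafont04}
Yves Lafont.
\newblock Soft linear logic and polynomial time.
\newblock {\em Theoretical Computer Science}, 318(1--2):163--180, 2004.

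\bibitem{Wells99}
Joe~B. Wells.
\newblock Typability and type checking in system {F} are equivalent and undecidable.
\newblock {\em Annals of Pure and Applied Logic}, 98:111--156, 1999.

\end{thebibliography}

\end{document}
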